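\documentclass[11pt]{article}
\usepackage[width=170mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MS}{{\rm MS}}
\newcommand{\SBV}{{\rm SBV}}
\newcommand{\Gap}{{\rm Gap}}
\newcommand{\Fl}{F_{\rm lift}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{The local gap of the planar Mumford--Shah convex lifting\\ and the existence of calibrations away from crack-tips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

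\begin{abstract}
We determine the points near which a planar minimizer of the homogeneous Mumford--Shah functional can be calibrated. A continuous calibration exists near every point outside the singular set, every pure jump point and every triple junction, with curved arcs allowed. At all other points the convex lifting has a gap of order $r$ in the disc of radius $r$, and not even a punctured disc carries a calibration. At a crack-tip of any minimizer the gap is $(\Delta+o(1))r$, with a universal constant $\Delta>0.007$. Combined with the recently announced solution of the Mumford--Shah conjecture, this shows that crack-tips are the only local obstruction to the calibration method.
\end{abstract}

\section{Introduction}

This paper concerns the homogeneous Mumford--Shah functional \cite{MS}
\begin{align*}
\MS(v,\Omega)=\int_\Omega|\nabla v|^2\,dx+\HH^{n-1}(S_v\cap\Omega),\qquad v\in\SBV(\Omega),
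\end{align*}
where $\Omega\subset\R^n$ is open and bounded and $S_v$ is the singular set of $v$. In the plane, the Mumford--Shah conjecture predicts three local models for the singular set of a minimizer: an arc, three arcs meeting at equal angles, and an arc with a free end. Proofs of the conjecture have recently appeared in the preprints \cite{Dea,OAI}. The third model is the crack-tip
\begin{align}\label{eq:crack}
\hat u(r,\theta)=\sqrt{\frac{2r}{\pi}}\,\sin\frac\theta2,\qquad -\pi<\theta<\pi,
\end{align}
whose global minimality is a theorem of Bonnet and David \cite{BD}.

Alberti, Bouchitt\'e and Dal Maso \cite{ABD} showed that minimality can be certified by a calibration, which is a divergence-free field in $\Omega\times\R$ adapted to the graph of the candidate. They also associated with $\MS$ a convex functional $\Fl$, acting on functions of $(x,t)\in\Omega\times\R$. We write $\Gap(u,\Omega)$ for the difference between $\MS(u,\Omega)$ and the infimum of $\Fl$ under the boundary conditions given by $u$. A calibration forces $\Gap(u,\Omega)=0$.

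For $n=1$ minimizers have no gap, by a result of Chambolle \cite{Cha}. In the plane, local calibrations are known for harmonic functions \cite{ABD} and near analytic arcs \cite{DMM,MM}; the latter covers all pure jump points, by \cite{KLM}. Mora \cite{Mora} constructed them near triple junctions made of three straight segments. For curved junctions there is the second order minimality criterion of Cristoferi \cite{Cri}, but we know of no calibration. In the opposite direction, Carioni and Patrini \cite{CP} recently proved that $\hat u$ has a positive gap on a suitable annulus around the origin, and hence has no calibration there. The ratio of the radii of their annulus exceeds $e^{123}$, and their lower bound for the gap is less than $10^{-20}$ times its outer radius.

We replace these partial results by a dichotomy, valid for every planar local minimizer $u$ and every interior point $x_0$ (Theorem \ref{thm:main}). If $x_0$ lies outside the closure of the singular set, or is a pure jump point or a triple junction, then $u$ has a continuous calibration near $x_0$, and so
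\begin{align*}
\Gap(u,B_r(x_0))=0\qquad\text{for all small }r.
\end{align*}
At any other point there is $c>0$ such that
\begin{align*}
cr\le\Gap(u,B_r(x_0)\setminus\{x_0\})\le\Gap(u,B_r(x_0))\le2\pi r\qquad\text{for all small }r.
\end{align*}
Moreover, if $x_0$ is a crack-tip, then
\begin{align*}
\lim_{r\to0}\frac{\Gap(u,B_r(x_0))}{r}=\Delta:=\Gap(\hat u,B_1)>0.007 .
\end{align*}
None of this uses the Mumford--Shah conjecture. With it, the conclusion becomes: \emph{a planar minimizer can be calibrated near $x_0$ if and only if $x_0$ is not a crack-tip}. We also show that a gap occurs in every dimension $n\ge2$. We do not determine the exact value of $\Delta$.

Let us describe the proofs. The lower bound uses the competitor of \cite{CP}, an average of vertically shifted subgraphs with a logarithmic cut-off. We apply it to an arbitrary minimizer and add a gain coming from the jump set. A gluing argument then gives the limit $\Delta$.

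Most of the work is the calibration of a general triple junction. We start from a paired calibration in the sense of Lawlor and Morgan \cite{LM}, chosen so that its length constraint is strict away from the interfaces, as in \cite{FHLS}. We then bend the field near each sheet of the graph of $u$, an idea that goes back to \cite{DMM,MM}. The difficulty is that $\nabla u$ may behave like $|x|^{1/2}$ at the junction. At distance $d$ from an interface, a bending of constant strength would then need a margin of order $d^2/|x|$ in the length constraint, whereas our paired calibration provides only $d^2/|x|^{\sigma}$ with $\sigma<1$. We close this difference with a bending field whose strength blows up at the junction and whose divergence still has the right sign.

\section{Preliminaries}

We follow \cite{AFP} for ${\rm BV}$ and $\SBV$ functions. On $S_v$ we denote the traces by $v^+>v^-$, the jump by $[v]=v^+-v^-$, and the unit normal pointing to the side of $v^+$ by $\nu_v$. We write $\one_v$ for the indicator function of the subgraph $\{(x,t):v(x)>t\}$.

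\begin{definition}
A function $u\in\SBV(\Omega)$ of finite energy is a local minimizer if $\MS(u,\Omega)\le\MS(v,\Omega)$ whenever $v\in\SBV(\Omega)$ and $\{u\ne v\}\Subset\Omega$. Let $n=2$ and $\Sigma=\Omega\cap\overline{S_u}$. A point $x_0\in\Sigma$ is
\begin{itemize}
\item a pure jump point if, near $x_0$, $\Sigma$ is a $C^1$ arc passing through $x_0$;
\item a triple junction if, near $x_0$, $\Sigma$ consists of three $C^1$ arcs meeting at $x_0$ at equal angles;
\item a crack-tip if, near $x_0$, $\Sigma$ is a $C^1$ arc ending at $x_0$.
\end{itemize}
We call $x_0\in\Omega$ elementary if it is not in $\Sigma$, or is a pure jump point or a triple junction.
\end{definition}

The next theorem collects the regularity theory that we need. See \cite[Lemma 2.1.2]{DLF} for the bound in i), \cite[Theorem 1.5.2]{DLF} for ii), \cite[Theorem 1.3.3]{DLF} and \cite[Chapter 7]{AFP} for iii), and \cite{Bon} or \cite[Theorems 1.4.6 and 2.2.3]{DLF} for iv).

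\begin{theorem}\label{thm:reg}
Let $u$ be a local minimizer in $\Omega\subset\R^2$.
\begin{itemize}
\item[i)] $\HH^1(\Sigma\setminus S_u)=0$, $u$ is harmonic off $\Sigma$, and $\MS(u,B_r(x))\le2\pi r$ if $B_r(x)\subset\Omega$.
\item[ii)] If $x_0$ is not elementary, then $\liminf_{r\to0}r^{-1}\int_{B_r(x_0)}|\nabla u|^2\,dx>0$.
\item[iii)] At a triple junction the arcs are $C^{1,\alpha}$ up to their common endpoint, for some $\alpha>0$. Near a pure jump point $\Sigma$ is smooth. The restrictions $u_1,u_2$ of $u$ to its two sides are smooth up to $\Sigma$ and, if $\nu$ is the unit normal pointing to the side of $u_1$,
\begin{align}\label{eq:euler}
\partial_\nu u_1=\partial_\nu u_2=0,\qquad \dv_\Sigma\nu=|\nabla u_1|^2-|\nabla u_2|^2\qquad\text{on }\Sigma.
\end{align}
\item[iv)] Let $0$ be a crack-tip, with the arc tangent to the negative $x_1$-axis $\hat\Sigma$. Then $u$ is bounded near $0$. Every sequence $r_k\to0$ has a subsequence for which, with a suitable sign and suitable constants $c_k$, the functions $u_k(x)=\pm r_k^{-1/2}u(r_kx)-c_k$ converge to $\hat u$ locally uniformly off $\hat\Sigma$, and $\int_{B_R}|\nabla u_k|^2\to\int_{B_R}|\nabla\hat u|^2$ for every $R$.
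\end{itemize}
\end{theorem}

The Mumford--Shah conjecture, in the form of \cite[Theorem 1.1]{Dea} or \cite{OAI}, says that every non-elementary point is a crack-tip. We use it only in the last sentence of Theorem \ref{thm:main}.

\begin{definition}\label{def:cal}
Let $A\subset\R^n$ be open and $u\in\SBV(A)$. A calibration for $u$ in $A$ is a continuous field $\phi=(\phi^x,\phi^t):A\times\R\to\R^n\times\R$, divergence-free in the sense of distributions, such that
\begin{itemize}
\item[$a)$] $\phi^t(x,t)\ge\frac14|\phi^x(x,t)|^2$ for a.e. $x$ and all $t$;
\item[$b)$] $\big|\int_{t_1}^{t_2}\phi^x(x,t)\,dt\big|\le1$ for all $x,t_1,t_2$;
\item[$c)$] $\phi^x(x,u(x))=2\nabla u(x)$ and $\phi^t(x,u(x))=|\nabla u(x)|^2$ for a.e. $x$;
\item[$d)$] $\int_{u^-(x)}^{u^+(x)}\phi^x(x,t)\,dt=\nu_u(x)$ for $\HH^{n-1}$-a.e. $x\in S_u$.
\end{itemize}
\end{definition}

These are the conditions of \cite{ABD}. The fields in \cite{CP} are required to be $C^1$. Remark \ref{rem:C1} shows that this is too restrictive at triple junctions.

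\subsection{The convex lifting and its gap}

Let $A\subset\R^n$ be open and bounded, and let $K$ be the set of bounded Borel fields on $A\times\R$ that satisfy $a)$ and $b)$. For $u\in\SBV(A)$ of finite energy set
\begin{gather*}
\mathcal G_u(A)=\{w\in{\rm BV}_{\rm loc}(A\times\R):\{w\ne\one_u\}\Subset A\times\R\},\qquad
\Fl(w,A)=\sup_{\phi\in K}\int_{A\times\R}\phi\cdot Dw,\\
\II(u,A)=\inf_{w\in\mathcal G_u(A)}\Fl(w,A),\qquad \Gap(u,A)=\MS(u,A)-\II(u,A).
\end{gather*}
If $u$ and $v$ are bounded and agree outside a compact subset of $A$, then $\mathcal G_u(A)=\mathcal G_v(A)$, so $\II(u,A)=\II(v,A)$. For a Borel set $E\subset A$ and a bounded Borel field $\phi$ one has, by \cite{ABD},
\begin{align}\label{eq:flux}
\int_{E\times\R}\phi\cdot D\one_u=\int_E\big(\phi^x(x,u)\cdot\nabla u-\phi^t(x,u)\big)\,dx+\int_{S_u\cap E}\nu_u\cdot\int_{u^-}^{u^+}\phi^x\,dt\,d\HH^{n-1}.
\end{align}
If $\phi\in K$, this is at most $\MS(u,E)$.

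\begin{lemma}\label{lem:basic}
The gap has the following properties.
\begin{itemize}
\item[i)] $0\le\Gap(u,A)\le\MS(u,A)$. If $A'\subset A$ is open, then $\Gap(u,A')\le\Gap(u,A)$, that is,
\begin{align}\label{eq:sub}
\II(u,A)\le\II(u,A')+\MS(u,A\setminus A').
\end{align}
\item[ii)] The gap is invariant under rigid motions and under $u\mapsto\pm u+c$. Moreover $\Gap(r^{-1/2}u(r\,\cdot),A)=r^{1-n}\Gap(u,rA)$.
\item[iii)] If $u$ has a calibration in $A$, then $\Gap(u,A)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), take $w=\one_u$ and $\phi=0$ to get the two bounds. To get \eqref{eq:sub}, extend $w\in\mathcal G_u(A')$ by $\one_u$ and use \eqref{eq:flux} on $A\setminus A'$.

Statement ii) is a change of variables. For the scaling, replace $\phi$ by $(\sqrt r\phi^x,r\phi^t)(rx,\sqrt r\,t)$. For the change of sign, replace $w$ by $1-w(x,-t)$ and $\phi$ by $(-\phi^x,\phi^t)(x,-t)$.

For iii), let $w\in\mathcal G_u(A)$. Mollifying $\phi$ shows that $\int\phi\cdot D(w-\one_u)=0$. Let $Z=A'\times(-M,M)$, with $A'\Subset A$ open, contain the support of $w-\one_u$. The field equal to $\phi$ on $Z$ and to zero elsewhere belongs to $K$. Hence $\Fl(w,A)\ge\int_Z\phi\cdot Dw=\int_Z\phi\cdot D\one_u$. By \eqref{eq:flux} and $b)$--$d)$, the right hand side tends to $\MS(u,A)$ as $Z\uparrow A\times\R$.
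\end{proof}

\section{The gap at non-elementary points}

The competitor in the next lemma, and the estimate of its volume term, are those of \cite{CP}. The surface term is new.

\begin{lemma}\label{lem:J}
Let $u\in\SBV(A)$ have finite energy and let $h\ge0$ be Lipschitz with compact support in $A$. Then $\Gap(u,A)\ge J(h)$, where
\begin{align*}
J(h)=\int_{\{h>0\}}\Big(|\nabla u|-\frac1{4h}\Big)_+^2dx+\int_{S_u\cap\{h>0\}}\Big(1-\frac{[u]}{2h}\Big)_+d\HH^{n-1}-\frac13\int_A|\nabla h|^2\,dx.
\end{align*}
If $A\subset\R^2$ is a disc or an annulus, the inequality holds for every Lipschitz $h\ge0$ vanishing on $\partial A$, and even with $\Gap(u,A\setminus\{x_0\})$ on the left, for any $x_0\in A$.
\end{lemma}

\begin{proof}
Assume first that $u$ is bounded. Put $v_a=u+ah$ and $w=\frac12\int_{-1}^1\one_{v_a}\,da\in\mathcal G_u(A)$. Given $\phi\in K$, we average \eqref{eq:flux}, written for $v_a$, over $a\in(-1,1)$. Where $h>0$, condition $b)$ gives
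\begin{align}\label{eq:avg}
\Big|\frac12\int_{-1}^1\phi^x(x,s+ah)\,da\Big|\le\frac1{2h}\qquad\text{for every }s.
\end{align}
By $a)$, the volume integrand is at most $|\nabla v_a|^2-|\nabla v_a-\frac12\phi^x(x,v_a)|^2$. By Jensen's inequality and \eqref{eq:avg}, its average is at most
\begin{align*}
|\nabla u|^2+\frac13|\nabla h|^2-\Big(|\nabla u|-\frac1{4h}\Big)_+^2,
\end{align*}
where the last term is omitted if $h=0$. The average of the surface integrand is
\begin{align*}
\nu_u\cdot\frac12\int_{-1}^1\int_{u^-}^{u^+}\phi^x(x,s+ah)\,ds\,da.
\end{align*}
This is at most $1$ by $b)$, and at most $[u]/(2h)$ by \eqref{eq:avg}. Thus $\Fl(w,A)\le\MS(u,A)-J(h)$.

If $u$ is unbounded, use $h_M=h\min\{1,(M+1-|u|)_+\}$ in place of $h$. Then $w\in\mathcal G_u(A)$ and $S_{v_a}\subset S_u$. The volume estimate holds with $h_M$. The surface estimate is unchanged where $|u^\pm|\le M$, and elsewhere the surface integrand is at most $1$. As $M\to\infty$ we have $h_M\uparrow h$ and $\nabla h_M\to\nabla h$ in $L^2$, so the inequality follows.

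For the last claim, apply the first one to $(h-1/k)_+\gamma_k$ and let $k\to\infty$. Here the $\gamma_k$ are logarithmic cut-offs that vanish near $x_0$, increase to $1$ off $x_0$, and satisfy $\|\nabla\gamma_k\|_{L^2}\to0$.
\end{proof}

From now on $n=2$, unless stated otherwise. For $H,\varrho,L>0$ we use the function
\begin{align}\label{eq:h}
h(x)=H\min\Big\{1,\frac1L\Big(\log\frac{e^L\varrho}{|x|}\Big)_+\Big\},\qquad\text{for which}\quad\int|\nabla h|^2\,dx=\frac{2\pi H^2}{L}.
\end{align}
It equals $H$ on $B_\varrho$ and vanishes outside $B_{e^L\varrho}$.

\begin{lemma}\label{lem:Delta}
Let $\Delta=\Gap(\hat u,B_1)$. Then $\MS(\hat u,B_r)=2r$ and $\Gap(\hat u,B_r)=\Delta r$ for all $r>0$, and
\begin{align*}
\Delta\ge\Gap(\hat u,B_1\setminus\{0\})\ge e^{-3}\Big(\frac89-\frac\pi3+\frac{\pi^2}{32}\Big)>0.007 .
\end{align*}
\end{lemma}

\begin{proof}
We have $|\nabla\hat u|^2=1/(2\pi|x|)$ and $[\hat u]=2\sqrt{2|x|/\pi}$. This gives the energy, and the formula for the gap follows by scaling. Take $H^2=2\varrho/\pi$ in \eqref{eq:h} and keep only the part of the two positive terms of $J$ that comes from $B_\varrho$. With $|x|=\varrho s$ we get
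\begin{align*}
J(h)\ge\varrho\int_0^1\Big[\Big(1-\frac\pi4\sqrt s\Big)^2+1-\sqrt s\Big]\,ds-\frac{4\varrho}{3L}
=\varrho\Big(\frac43-\frac\pi3+\frac{\pi^2}{32}-\frac4{3L}\Big).
\end{align*}
Choose $L=3$ and $\varrho=e^{-3}$.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $u$ be a local minimizer in $\Omega\subset\R^2$ and let $x_0\in\Omega$ be a non-elementary point. Then there is $c>0$ such that, for all small $r$,
\begin{align*}
cr\le\Gap(u,B_r(x_0)\setminus\{x_0\})\le\Gap(u,B_r(x_0))\le2\pi r.
\end{align*}
If $x_0$ is a crack-tip, then $\Gap(u,B_r(x_0))/r\to\Delta$ as $r\to0$.
\end{theorem}

\begin{proof}
Let $x_0=0$. The last two inequalities follow from Lemma \ref{lem:basic} and Theorem \ref{thm:reg} i). By Theorem \ref{thm:reg} ii) there is $\delta>0$ with $\int_{B_\varrho}|\nabla u|^2\ge\delta\varrho$ for all small $\varrho$. In \eqref{eq:h} take $H^2=\pi\varrho/(4\delta)$ and $L=4\pi^2/(3\delta^2)$. Then
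\begin{align*}
\Big\|\Big(|\nabla u|-\frac1{4H}\Big)_+\Big\|_{L^2(B_\varrho)}\ge\sqrt{\delta\varrho}-\frac{\sqrt\pi\,\varrho}{4H}=\frac12\sqrt{\delta\varrho},
\qquad \frac13\int|\nabla h|^2\,dx=\frac{\delta\varrho}8 .
\end{align*}
So $J(h)\ge\delta\varrho/8$, and Lemma \ref{lem:J} gives the first inequality with $c=e^{-L}\delta/8$.

Now let $0$ be a crack-tip. After a rotation, $\Sigma$ is given near $0$ by $\{(y,f(y)):y\le0\}$, where $f$ is $C^1$ and vanishes for $y\ge0$. Let $u_k$ be as in Theorem \ref{thm:reg} iv). Then $\MS(u_k,B_1)\to2$, so by Lemma \ref{lem:basic} ii) it suffices to prove that $\II(u_k,B_1)\to2-\Delta$.

The maps $\Theta_k(x)=(x_1,x_2+r_k^{-1}f(r_kx_1))$ tend to the identity in $C^1_{\rm loc}$, and they send $\hat\Sigma$ to the singular set of $u_k$. The functions $u_k\circ\Theta_k$ converge to $\hat u$ weakly in $H^1(B_2\setminus\hat\Sigma)$. Their Dirichlet energies converge too, so the convergence is strong. For a smooth $\gamma:\R^2\to[0,1]$ define, on $B_{3/2}$ and for large $k$,
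\begin{align*}
u_k^\gamma=\big(\hat u+\gamma\,(u_k\circ\Theta_k-\hat u)\big)\circ\big({\rm Id}+\gamma\,(\Theta_k-{\rm Id})\big)^{-1}.
\end{align*}
This function is bounded, and $\limsup_k\MS(u_k^\gamma,B_b\setminus B_a)\le2(b-a)$ for $0<a<b<3/2$.

Fix $\varepsilon\in(0,1/2)$. If $\gamma=0$ near $\overline B_{1-\varepsilon}$ and $\gamma=1$ near $\partial B_1$, then $u_k^\gamma=\hat u$ in $B_{1-\varepsilon}$ and $u_k^\gamma=u_k$ near $\partial B_1$ for large $k$. By \eqref{eq:sub},
\begin{align*}
\II(u_k,B_1)=\II(u_k^\gamma,B_1)\le(2-\Delta)(1-\varepsilon)+2\varepsilon+o(1).
\end{align*}
If instead $\gamma=1$ near $\overline B_1$ and $\gamma=0$ near $\partial B_{1+\varepsilon}$, the same argument gives
\begin{align*}
(2-\Delta)(1+\varepsilon)=\II(u_k^\gamma,B_{1+\varepsilon})\le\II(u_k,B_1)+2\varepsilon+o(1).
\end{align*}
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{corollary}
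Let $n\ge3$ and $u(x',x'')=\hat u(x')$ on $\R^2\times\R^{n-2}$. Then $u$ is a local minimizer in every ball, and $\Gap(u,B_r)=\Delta_nr^{n-1}$ with $\Delta_n>0$.
\end{corollary}

\begin{proof}
Minimality follows from \cite{BD} by slicing along the planes $\{x''={\rm const}\}$. Let $h_0$ be the function used in Lemma \ref{lem:Delta}, and let $h=h_0(x')\min\{1,(M+1-|x''|)_+\}$. Then $J(h)\ge cM^{n-2}-CM^{n-3}$, which is positive for large $M$. Conclude by Lemma \ref{lem:J} and scaling.
\end{proof}

\begin{remark}
Much thinner annuli than those of \cite{CP} already have a gap. Let $h=\sqrt{2/\pi}$ for $e^{-3}\le|x|\le1$, and let it decrease logarithmically to zero at $|x|=e^{-9}$ and at $|x|=e^6$. The integrand in the proof of Lemma \ref{lem:Delta} is at most $2$, so $J(h)\ge\frac43-\frac\pi3+\frac{\pi^2}{32}-2e^{-3}-\frac49>0$. Hence $\hat u$ has no calibration in any annulus centred at the origin whose radii have ratio at least $e^{15}$.
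\end{remark}

\section{Calibrations at elementary points}

Throughout this section $r=|x|$. The radius $R$ is decreased finitely many times without mention, $c$ and $C$ are positive constants that do not depend on these reductions, and
\begin{align*}
\lambda=\frac9{20},\qquad\sigma=\frac{39}{40}.
\end{align*}

\begin{definition}
A function $u\in\SBV(B_R)$ of finite energy is a stationary configuration if $\Sigma$ divides $B_R$ into $N\in\{1,2,3\}$ regions $\Omega_i$, with interfaces $\Gamma_{ij}=\Gamma_{ji}\ni0$, as follows. If $N=1$, then $\Sigma=\emptyset$. If $N=2$, then $\Sigma$ is a smooth arc through $0$. If $N=3$, then $\Sigma$ consists of three arcs that meet at $0$ at equal angles, are $C^{1,\alpha}$ up to $0$, and are smooth elsewhere. Each $u_i=u|_{\Omega_i}$ is harmonic and, except at the junction, is smooth up to $\Sigma$ and satisfies \eqref{eq:euler}.
\end{definition}

By Theorem \ref{thm:reg}, a local minimizer is of this form near each elementary point.

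We fix some notation for $N\ge2$. Let $\nu_{ij}$ be the unit normal to $\Gamma_{ij}$ pointing into $\Omega_i$, and $n_{ij}=\nu_{ij}(0)$. Let $\tau_{ij}=\tau_{ji}$ be a unit tangent to $\Gamma_{ij}$ at $0$, pointing along the arc if $N=3$. Let $e_i$ be the unit vector bisecting the angle of $\Omega_i$ at $0$. With $\ell=1/2$ for $N=2$ and $\ell=1/\sqrt3$ for $N=3$, we have
\begin{align}\label{eq:angles}
n_{ij}=\ell(e_i-e_j),\qquad e_i\cdot n_{ij}\ge\frac{\sqrt3}2,\qquad\tau_{ik}\cdot n_{ij}=\frac{\sqrt3}2\quad(i,j,k\text{ distinct}).
\end{align}
Write $\Gamma_{ij}$ as the graph $\{y\tau_{ij}+f_{ij}(y)n_{ij}\}$. If $N=3$, then $y\ge0$ on the arc, and we set $f_{ij}(y)=0$ for $y<0$. Let $d_{ij}(x)={\rm dist}(x,\Gamma_{ij})\le r$, and let $\mathcal R_\vartheta$ be the rotation by the angle $\vartheta$.

We will often use the following fact. Let $F$ be continuous, locally Lipschitz away from $0$, and zero on $\Gamma_{ij}$, and let $0\le\mu<1$. Then
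\begin{align}\label{eq:vanish}
|\nabla F|\le Cr^{-\mu}\quad\Longrightarrow\quad|F|\le Cd_{ij}r^{-\mu}.
\end{align}
To see this, integrate $\nabla F$ from the nearest point of $\Gamma_{ij}$ if $d_{ij}\le r/2$, and from the origin otherwise.

\begin{lemma}\label{lem:ext}
Let $u$ be a stationary configuration. There are $U_i\in C^1(B_R)$ and continuous divergence-free fields $p_i$ on $B_R$ such that $U_i=u$ and $p_i=\nabla u$ in $\Omega_i$. The fields $\nabla U_i$ and $p_i$ are $C^1$ away from $0$, and
\begin{align}\label{eq:ext}
|\nabla^2U_i|+|\nabla p_i|\le Cr^{\lambda-1},\qquad\big|\nabla|\nabla U_i|^2\big|\le Cr^{2\lambda-1}.
\end{align}
If $N\ge2$, then $f_{ij}\in C^2$, and there is $\vartheta\in C^1(B_R)\cap C^2(B_R\setminus\{0\})$ with
\begin{align}\label{eq:theta}
\vartheta(0)=0,\qquad\mathcal R_\vartheta n_{ij}=\nu_{ij}\ \text{ on }\Gamma_{ij},\qquad|\nabla^2\vartheta|\le Cr^{2\lambda-1}.
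\end{align}
If $u$ is a local minimizer, the values $a_i=U_i(0)$ are distinct.
\end{lemma}

\begin{proof}
Let $v_i\in H^1(\Omega_i)$ be a harmonic conjugate of $u_i$, so that $\nabla u_i=\nabla^\perp v_i$. Let $\vartheta_{ij}(y)$ be the angle from $n_{ij}$ to $\nu_{ij}$ at the point of $\Gamma_{ij}$ with abscissa $y$. If $N\le2$, take smooth extensions $U_i,V_i$ of $u_i,v_i$, and put $p_i=\nabla^\perp V_i$ and $\vartheta=\vartheta_{12}(x\cdot\tau_{12})$.

Let $N=3$. By the Neumann condition, $v_i$ is constant on each of the two arcs bounding $\Omega_i$. The two constants agree, because the trace of $v_i$ is in $H^{1/2}$, and we take them to be zero. Measure the polar angle $\theta$ from $e_i$. Since $(1+\lambda)\pi/3<\pi/2$, the harmonic function $r^{1+\lambda}\cos((1+\lambda)\theta)$ is at least $cr^{1+\lambda}$ in $\Omega_i$ if $R$ is small. The weak maximum principle gives $|v_i|\le Cr^{1+\lambda}$.

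Consider the functions $\varrho^{-1-\lambda}v_i(\varrho\,\cdot)$ on the annulus $\{1/4<|x|<4\}$. They are bounded uniformly in $\varrho$, and they vanish on arcs that are uniformly $C^{1,\alpha}$. By the boundary Schauder estimates \cite[Chapters 6 and 8]{GT}, they are bounded in $C^{1,\alpha}$ on a smaller annulus. By \eqref{eq:euler}, the curvature of the rescaled arcs is then $O(\varrho^{1+2\lambda})$ in $C^{0,\alpha}$. A second application of the Schauder estimates gives a uniform $C^{2,\alpha}$ bound. Scaling back, we find that $u_i$ has a limit $a_i$ at $0$ and, using \eqref{eq:euler} again for the second estimate,
\begin{align}\label{eq:decay}
|\nabla^m(u_i-a_i)|+|\nabla^mv_i|\le Cr^{1+\lambda-m},\qquad|\vartheta_{ij}^{(m)}(y)|\le Cy^{1+2\lambda-m},\qquad m=0,1,2 .
\end{align}
In particular $f_{ij}\in C^2$.

Decompose $u_i-a_i$ and $v_i$ by a partition of unity subordinate to dyadic annuli, and extend each piece across the arcs by a $C^2$ reflection. This gives extensions $U_i-a_i$ and $V_i$ that still satisfy \eqref{eq:decay}. With $p_i=\nabla^\perp V_i$ we obtain \eqref{eq:ext}. Next set
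\begin{align*}
\vartheta(x)=\sum_{i<j}\chi_{ij}(x/r)\,\vartheta_{ij}(x\cdot\tau_{ij}),
\end{align*}
where $\chi_{ij}$ is smooth on the unit circle, equals $1$ near $\tau_{ij}$, and is supported within an angle $\pi/4$ of it. Then \eqref{eq:theta} follows from \eqref{eq:decay}.

Finally, suppose that $a_i=a_j$ with $i\ne j$. On $\Omega_i\cup\Omega_j$ replace $u$ by $a_i+\gamma(r/\varrho)(u-a_i)$, where $\gamma$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. This costs at most $C\varrho^2$ in Dirichlet energy and removes a length at least $\varrho/2$ from the singular set. For small $\varrho$ it contradicts minimality.
\end{proof}

Next we construct the paired calibration. If $N=1$, we simply set $\xi_1=0$ and $g_1=|\nabla U_1|^2$, and we let $e_1$ be any unit vector.

\begin{lemma}\label{lem:paired}
Let $N\ge2$. There are Lipschitz fields $\xi_i$ on $B_R$, with continuous divergence and $\xi_i(0)=\ell e_i$, such that $\xi_{ij}=\xi_i-\xi_j$ and $g_i=|\nabla U_i|^2-\dv\xi_i$ satisfy, for $i\ne j$,
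\begin{itemize}
\item[i)] $\xi_{ij}=\nu_{ij}$ on $\Gamma_{ij}$;
\item[ii)] $g_i-g_j\ge2|p_i-\nabla U_i|^2$ on $\overline\Omega_j$;
\item[iii)] $|\xi_{ij}|^2\le1-c\,d_{ij}^2\,r^{-\sigma}$ on $B_R\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\begin{align*}
z_{ij}=x\cdot n_{ij}-f_{ij}(x\cdot\tau_{ij}),\qquad\zeta_{ij}=(-z_{ij})_+,\qquad T_{ij}=\tau_{ij}+f_{ij}'(x\cdot\tau_{ij})\,n_{ij}.
\end{align*}
Then $z_{ji}=-z_{ij}$, $\dv T_{ij}=0$ and $T_{ij}\cdot\nabla z_{ij}=0$. Moreover $\zeta_{ij}=0$ on $\overline\Omega_i$, and $\zeta_{ij}\le Cd_{ij}$. We claim that
\begin{align}\label{eq:zeta}
\zeta_{ij}\ge\tfrac12d_{ij}\ \text{ on }\overline\Omega_j,\qquad\sum_{k\ne i}\zeta_{ik}^2+\sum_{k\ne j}\zeta_{jk}^2\ge c\,d_{ij}^2\ \text{ on }B_R.
\end{align}
On $\overline\Omega_j$ we have $\zeta_{ij}=|z_{ij}|$. This is at least $d_{ij}$ if $N=2$ or $x\cdot\tau_{ij}\ge0$. Otherwise the angle between $x$ and $\tau_{ij}$ lies between $\pi/2$ and $2\pi/3+o(1)$, and $|z_{ij}|\ge r/2$. This proves the first inequality, and also the second one on $\overline\Omega_i\cup\overline\Omega_j$. In the third region $\Omega_k$ we have $\zeta_{ik}^2+\zeta_{jk}^2=z_{ik}^2+z_{jk}^2\ge cr^2$, because $n_{ik}$ and $n_{jk}$ are linearly independent.

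With a small $\varepsilon>0$ to be fixed, set
\begin{align*}
b_{ij}=1+(x\cdot\tau_{ij})\,r^{-\sigma},\qquad
\eta_i=-\sum_{k\ne i}\big(\zeta_{ik}b_{ik}T_{ik}+\varepsilon\,\zeta_{ik}^2r^{-\sigma}e_i\big),\qquad
\xi_i=\ell\,\mathcal R_\vartheta e_i+\eta_i.
\end{align*}
For small $R$ we have $1/2\le b_{ij}\le3/2$. The field $\eta_i$ is Lipschitz and vanishes on $\overline\Omega_i$, so $|\eta_i|\le Cd_{ij}$. By \eqref{eq:angles},
\begin{align*}
\xi_{ij}=m_{ij}+\eta_i-\eta_j,\qquad\text{where }m_{ij}=\mathcal R_\vartheta n_{ij}\text{ is a unit field}.
\end{align*}
Thus i) follows from \eqref{eq:theta}.

To prove ii), we compute
\begin{align*}
-\dv\eta_i=\sum_{k\ne i}\Big(\zeta_{ik}\,T_{ik}\cdot\nabla b_{ik}+\varepsilon\,e_i\cdot\nabla(\zeta_{ik}^2r^{-\sigma})\Big).
\end{align*}
For small $R$,
\begin{align*}
T_{ik}\cdot\nabla b_{ik}=r^{-\sigma}\Big(1-\sigma\frac{(x\cdot\tau_{ik})(x\cdot T_{ik})}{r^2}\Big)\ge\frac{1-\sigma}2\,r^{-\sigma},\qquad
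|\nabla(\zeta_{ik}^2r^{-\sigma})|\le C\zeta_{ik}r^{-\sigma}.
\end{align*}
In particular $\dv\eta_i$ is $O(r^{1-\sigma})$, is continuous, and vanishes on $\overline\Omega_i$. We fix $\varepsilon$ so small that
\begin{align}\label{eq:diveta}
-\dv\eta_i\ge c\,r^{-\sigma}\sum_{k\ne i}\zeta_{ik}.
\end{align}
Since $m_{ij}$ is a unit field extending $\nu_{ij}$, its divergence on $\Gamma_{ij}$ is $\dv_\Sigma\nu_{ij}$. So $G_{ij}=|\nabla U_i|^2-|\nabla U_j|^2-\dv m_{ij}$ vanishes on $\Gamma_{ij}$, by \eqref{eq:euler}. The field $p_i-\nabla U_i$ vanishes there as well. From \eqref{eq:vanish}, \eqref{eq:ext} and \eqref{eq:theta} we get
\begin{align*}
|G_{ij}|\le Cd_{ij}r^{2\lambda-1},\qquad|p_i-\nabla U_i|^2\le Cd_{ij}^2r^{2\lambda-2}\le Cd_{ij}r^{2\lambda-1}.
\end{align*}
On $\overline\Omega_j$ we have $g_i-g_j=G_{ij}-\dv\eta_i$. Hence, by \eqref{eq:zeta} and \eqref{eq:diveta},
\begin{align*}
g_i-g_j-2|p_i-\nabla U_i|^2\ge d_{ij}\big(c\,r^{-\sigma}-Cr^{-1/10}\big)\ge0
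\end{align*}
for small $R$. This is ii).

To prove iii), note that $T_{ij}\cdot m_{ij}$ is Lipschitz and vanishes on $\Gamma_{ij}$. Hence $|\zeta_{ij}b_{ij}T_{ij}\cdot m_{ij}|\le Cd_{ij}^2$. By \eqref{eq:angles}, for small $R$ we also have $e_i\cdot m_{ij}\ge1/2$, and $T_{ik}\cdot m_{ij}\ge0$ if $k\ne i,j$. Therefore
\begin{align*}
2m_{ij}\cdot\eta_i\le Cd_{ij}^2-\varepsilon r^{-\sigma}\sum_{k\ne i}\zeta_{ik}^2 .
\end{align*}
The same holds with $i$ and $j$ exchanged. By \eqref{eq:zeta},
\begin{align*}
|\xi_{ij}|^2=1+2m_{ij}\cdot\eta_i+2m_{ji}\cdot\eta_j+|\eta_i-\eta_j|^2\le1+Cd_{ij}^2-c\,d_{ij}^2r^{-\sigma},
\end{align*}
which gives iii) for small $R$.
\end{proof}

Put $g=\min_ig_i$. This function is continuous, and it equals $g_j$ on $\overline\Omega_j$. We now bend the field near each sheet of the graph. For $s\in\R$ let $\rho=\sqrt{r^2+s^2}$, and define
\begin{gather*}
Q_i(x,s)=-s^2\rho^{-1/4}\Big(e_i+\frac x{2\rho}\Big),\qquad
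\Psi_i(x,s)=\xi_i(x)+2s\,p_i(x)+Q_i(x,s),\\
\Phi_i(x,t)=\Psi_i(x,t-U_i(x)).
\end{gather*}
The field $Q_i$ is homogeneous of degree $7/4$ and smooth away from the origin of $\R^3$, so it is $C^1$. Thus $\partial_t\Phi_i$ and the distributional divergence $\dv_x\Phi_i$ are continuous.

\begin{lemma}\label{lem:bend}
There is $s_0>0$ such that the following hold for $r\le s_0$ and $|s|,|s'|\le3s_0$.
\begin{itemize}
\item[i)] At $t=U_i(x)+s$ we have $-g-\dv_x\Phi_i-\frac14|\partial_t\Phi_i|^2\ge s^2$, with equality if $s=0$ and $x\in\Omega_i$.
\item[ii)] If $i\ne j$, then $|\Psi_i(x,s)-\Psi_j(x,s')|^2\le1-s^2-s'^2$.
\end{itemize}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{align*}
-\dv_xQ_i=s^2\rho^{-5/4}\Big(1-\frac{5r^2}{8\rho^2}-\frac{x\cdot e_i}{4\rho}\Big)\ge\frac18s^2\rho^{-5/4},\qquad|\partial_sQ_i|\le C|s|\rho^{-1/4}.
\end{align*}
We have $\dv_x\Phi_i=\dv\xi_i+\dv_xQ_i-\partial_s\Psi_i\cdot\nabla U_i$, because $\dv p_i=0$. Completing the square,
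\begin{align*}
-g-\dv_x\Phi_i-\tfrac14|\partial_t\Phi_i|^2&=g_i-g-\dv_xQ_i-\big|p_i-\nabla U_i+\tfrac12\partial_sQ_i\big|^2\\
&\ge\big(g_i-g-2|p_i-\nabla U_i|^2\big)+s^2\big(\tfrac18\rho^{-5/4}-C\rho^{-1/2}\big).
\end{align*}
The first bracket is nonnegative by Lemma \ref{lem:paired} ii), and the second is at least $1$ for small $\rho$. If $s=0$ and $x\in\Omega_i$, the right hand side of the first line vanishes. This proves i).

For ii), by continuity we may assume $x\ne0$. Put $W_i=2sp_i+Q_i(x,s)$ and $W_j=2s'p_j+Q_j(x,s')$. Then
\begin{align}\label{eq:expand}
|\Psi_i(x,s)-\Psi_j(x,s')|^2\le|\xi_{ij}|^2+\big(2\xi_{ij}\cdot W_i+2|W_i|^2\big)+\big(2\xi_{ji}\cdot W_j+2|W_j|^2\big).
\end{align}
We have $|W_i|\le C|s|$. For small $r$, \eqref{eq:angles} gives $\xi_{ij}\cdot(e_i+\frac x{2\rho})\ge\frac{\sqrt3}2-\frac12-o(1)\ge\frac13$. With $P=|p_i\cdot\xi_{ij}|$ it follows that
\begin{align}\label{eq:W}
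2\xi_{ij}\cdot W_i+2|W_i|^2\le4|s|P-\tfrac23s^2\rho^{-1/4}+Cs^2.
\end{align}
By the Neumann condition, $p_i\cdot\xi_{ij}$ vanishes on $\Gamma_{ij}$. So \eqref{eq:vanish} and \eqref{eq:ext} give $P\le Cd_{ij}r^{-11/20}\le Cr^{9/20}$. We claim that
\begin{align}\label{eq:young}
4|s|P\le\tfrac13s^2\rho^{-1/4}+Cd_{ij}^2r^{-19/20}.
\end{align}
This is clear unless $|s|<12P\rho^{1/4}$, so assume that inequality. If $|s|\le r$, then $\rho\le2r$. If $|s|>r$, then $\rho\le2|s|\le Cr^{9/20}\rho^{1/4}$. In both cases $\rho\le Cr^{3/5}$. Hence
\begin{align*}
4|s|P\le48P^2\rho^{1/4}\le Cd_{ij}^2\,r^{-11/10}\,r^{3/20}=Cd_{ij}^2r^{-19/20},
\end{align*}
which proves \eqref{eq:young}. For small $\rho$, the left hand side of \eqref{eq:W} is therefore at most $Cd_{ij}^2r^{-19/20}-s^2$. The last bracket of \eqref{eq:expand} is estimated in the same way. By Lemma \ref{lem:paired} iii),
\begin{align*}
|\Psi_i(x,s)-\Psi_j(x,s')|^2\le1-s^2-s'^2-d_{ij}^2\big(c\,r^{-\sigma}-Cr^{-19/20}\big).
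\end{align*}
Since $\sigma>19/20$, the last bracket is nonnegative for small $r$.
\end{proof}

\begin{theorem}\label{thm:cal}
Every stationary configuration whose limits $a_i$ at the origin are distinct has a bounded calibration in some disc centred at the origin.
\end{theorem}

\begin{proof}
Decrease $s_0$ so that the intervals $I_i=[a_i-2s_0,a_i+2s_0]$ are disjoint and $|\Psi_i(0,s)-\xi_i(0)|\le1/10$ for $|s|\le2s_0$. Then take $R\le s_0$ so small that $|U_i-a_i|\le s_0/4$ in $B_R$. Let $\chi\in C_c^\infty((-2s_0,2s_0))$ take values in $[0,1]$ and equal $1$ on $[-s_0,s_0]$. Set
\begin{align*}
\Phi^0(x,t)=\sum_i\chi(t-a_i)\,\Phi_i(x,t),\qquad\omega(t)=1-\sum_i\chi\big(2(t-a_i)\big).
\end{align*}
The function $D_0=-g-\dv_x\Phi^0-\frac14|\partial_t\Phi^0|^2$ is bounded on $B_R\times\R$. Fix $\Lambda\ge\sup|D_0|$, and keep it fixed when $R$ is decreased below. Define
\begin{align*}
\Phi=\Phi^0-\Lambda\,\omega(t)\,x,\qquad\phi^x=\partial_t\Phi,\qquad\phi^t=-g-\dv_x\Phi.
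\end{align*}
The field $\phi$ is bounded and continuous. It is divergence-free because $g$ does not depend on $t$. Note that $\Phi=\Phi_i$ where $|t-a_i|\le s_0/2$.

\emph{Condition $a)$.} We have
\begin{align*}
\phi^t-\tfrac14|\phi^x|^2\ge D_0+2\Lambda\,\omega(t)-C|\omega'(t)|\,r.
\end{align*}
If $|t-a_i|\le s_0/2$, then $\omega=\omega'=0$, and $D_0\ge0$ by Lemma \ref{lem:bend} i). If $s_0/2\le|t-a_i|\le s_0$, the same lemma gives $D_0\ge s_0^2/16$, which absorbs the last term for small $R$. For all other $t$ we have $\omega=1$ and $\omega'=0$, and we use the choice of $\Lambda$.

\emph{Condition $b)$.} We must show that $|\Phi(x,t)-\Phi(x,t')|\le1$. Let $\mathcal O$ be the union, over $i\ne j$, of the open squares $\{|t-a_i|<s_0/2,\ |t'-a_j|<s_0/2\}$. On $\mathcal O$ the inequality follows from Lemma \ref{lem:bend} ii).

Let $(t,t')\notin\mathcal O$, and consider first $x=0$. If $t$ and $t'$ do not lie in two different intervals $I_i$, then $|\Phi(0,t)-\Phi(0,t')|\le1/\sqrt3+1/5<1$. Suppose that $t\in I_i$ and $t'\in I_j$ with $i\ne j$. Write $X=\Phi_i(0,t)$, $X'=\Phi_j(0,t')$, $\mu=\chi(t-a_i)$ and $\mu'=\chi(t'-a_j)$. Then
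\begin{align*}
|\Phi(0,t)-\Phi(0,t')|\le\mu\mu'|X-X'|+\mu(1-\mu')|X|+(1-\mu)\mu'|X'|<1,
\end{align*}
because $|X|,|X'|<1$, and $|X-X'|<1$ by Lemma \ref{lem:bend} ii). Since $\Phi(0,\cdot)$ is continuous with compact support, the supremum of $|\Phi(0,t)-\Phi(0,t')|$ over the complement of $\mathcal O$ is attained, and so it is less than $1$. Finally, $\Phi(x,\cdot)\to\Phi(0,\cdot)$ uniformly as $x\to0$. Thus $b)$ holds for small $R$.

\emph{Conditions $c)$ and $d)$.} For $x\in\Omega_i$ we have $\phi^x(x,u(x))=2p_i(x)=2\nabla u(x)$. The equality case of Lemma \ref{lem:bend} i) gives $\phi^t(x,u(x))=|\nabla u(x)|^2$. For $x\in\Gamma_{ij}\setminus\{0\}$ with $a_i>a_j$, we have $u^+=U_i$, $u^-=U_j$ and $\nu_u=\nu_{ij}$. Hence
\begin{align*}
\int_{u^-}^{u^+}\phi^x\,dt=\Psi_i(x,0)-\Psi_j(x,0)=\xi_{ij}=\nu_u
\end{align*}
by Lemma \ref{lem:paired} i).
\end{proof}

\begin{remark}\label{rem:C1}
Theorem \ref{thm:cal} uses only the Euler equations. Since a calibration implies minimality \cite{ABD}, every stationary triple junction with distinct limits is a local minimizer near the junction. This extends \cite{Mora} to curved arcs.

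The calibration cannot be taken $C^1$ in general. On three straight sectors let $u_i=a_i+r^{3/2}\sin(3\theta/2)$, where $|\theta|<\pi/3$ is measured from $e_i$ and the $a_i$ are distinct. Then $|\nabla u|^2=9r/4$ and \eqref{eq:euler} holds, so $u$ is a local minimizer near $0$. But $\nabla u_i$ is not Lipschitz at $0$, and so $c)$ excludes locally Lipschitz calibrations.
\end{remark}

\section{The local dichotomy}

\begin{theorem}\label{thm:main}
Let $u$ be a local minimizer in $\Omega\subset\R^2$ and let $x_0\in\Omega$. The following are equivalent:
\begin{itemize}
\item[i)] $x_0$ lies outside $\Sigma$, or is a pure jump point or a triple junction;
\item[ii)] $u$ has a calibration in $B_r(x_0)$ for some $r>0$;
\item[iii)] $u$ has a calibration in $B_r(x_0)\setminus\{x_0\}$ for some $r>0$;
\item[iv)] $\Gap(u,B_r(x_0))=0$ for all small $r$;
\item[v)] $\liminf_{r\to0}\Gap(u,B_r(x_0))/r=0$.
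\end{itemize}
If $x_0$ is a crack-tip, then $\Gap(u,B_r(x_0))=(\Delta+o(1))r$, where $\Delta>0.007$ is universal. Given the Mumford--Shah conjecture \cite{Dea,OAI}, conditions i)--v) hold if and only if $x_0$ is not a crack-tip.
\end{theorem}

\begin{proof}
Theorem \ref{thm:reg}, Lemma \ref{lem:ext} and Theorem \ref{thm:cal} show that i) implies ii). Condition ii) implies iii) by restriction, and it implies iv) by Lemma \ref{lem:basic}. Clearly iv) implies v). If i) fails, then v) fails by Theorem \ref{thm:gap}, and iii) fails by the same theorem and Lemma \ref{lem:basic} iii). The statement on crack-tips is Theorem \ref{thm:gap} together with Lemma \ref{lem:Delta}.
\end{proof}

\begin{remark}
The gap is monotone in the domain. So a minimizer with a single non-elementary point in $\Omega$ has a positive gap in $\Omega$, and has no calibration there. The converse holds only locally: on the annuli of \cite{CP} every point is elementary for $\hat u$, and yet the gap is positive.
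\end{remark}

\end{document}
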